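\documentclass[12pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\bP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cV}{\mathcal V}
\newcommand{\e}{\mathbf e}
\DeclareMathOperator{\im}{Im}

\title[Invisible singularities in families of minimal models]{Invisible singularities in\\ families of minimal models}
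\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $n\geq 5$ we construct a smooth projective $n$-fold with semiample canonical class and a morphism to $\bP^1$ that has singular fibers, although it is a homotopy fiber bundle and its fibers are simply connected, terminal and pairwise PL-homeomorphic. Dimension five is optimal for normal fibers. This answers questions of Corr\^ea, Koll\'ar, Schreieder and Wang, and shows that Kotschick's conjecture on 1-forms fails for minimal varieties.
\end{abstract}

\maketitle

\section{Introduction}

How much of a degeneration can be read off from the topology of its fibers? If the total space is smooth, an isolated critical point always changes the homology of the fiber \cite{Milnor}. Fern\'andez de Bobadilla and Koll\'ar conjectured that non-isolated critical points of a proper morphism are just as visible \cite[Conjecture 3]{FdBK}.

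The homological form of this conjecture was disproved by Corr\^ea and Koll\'ar \cite{CK}, and the homotopical form by Schreieder and Wang \cite{SW}. In their joint paper, these four authors constructed a smooth projective fivefold and a non-smooth morphism to $\bP^1$ whose fibers are simply connected PL-manifolds of one homotopy type \cite[Theorem 1]{CKSW}; see also \cite{CKSW2}.

The singularities in \cite[Theorem 1]{CKSW} are created by a blow-up, so the fibers are not minimal. Moreover, the fibers are compared only up to homotopy. Parts (i) and (iii) of \cite[Question 22]{CKSW} ask whether the fibers can be PL-homeomorphic, and whether they can have nef canonical class. We show that both can be achieved at once, with no increase in dimension.

\begin{theorem}\label{thm:main}
For every $n\geq 5$ there are a smooth complex projective variety $Y$ of dimension $n$ and a morphism $g\colon Y\to\bP^1$ with the following properties.
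\begin{enumerate}[(i)]
\item $g$ is a homotopy fiber bundle (see Definition \ref{def:bundle}).
\item The fibers of $g$ are simply connected PL-manifolds, and any two of them are PL-homeomorphic.
\item $g$ is homotopic to a $C^\infty$-fiber bundle that coincides with $g$ away from any given neighborhood of the singular fibers.
\item $g$ has singular fibers, and it is not a $C^0$-fiber bundle.
\item $|6K_Y|$ is base point free and the fibers of $g$ have terminal singularities. In particular, every fiber has nef canonical class.
\end{enumerate}
The Kodaira dimension of the fibers can be any prescribed integer $\kappa$ with $1\leq\kappa\leq n-4$.
\end{theorem}

Several features of Theorem \ref{thm:main} cannot be improved.

\begin{theorem}\label{thm:sharp}
Let $Y$ be a smooth projective variety and $g\colon Y\to\bP^1$ a $\Z$-homology fiber bundle with connected fibers. Then $g$ is smooth in each of the following cases.
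\begin{enumerate}[(i)]
\item $\dim Y\leq4$, and all fibers are normal and are PL-manifolds.
\item $|K_{Y_t}|$ is base point free for every fiber $Y_t$.
\item The general fiber has trivial canonical bundle.
\end{enumerate}
\end{theorem}

Thus morphisms with properties (i)--(v) of Theorem \ref{thm:main} exist precisely in dimensions $n\geq5$, one cannot replace $6K_Y$ by $K_Y$, and $\kappa=0$ does not occur. We do not decide whether there are examples with nef canonical class and non-normal fibers in dimension four, or examples with ample canonical class; see Question \ref{q:open}.

\begin{remark}
For $n=5$, the variety $Y$ is a Weierstrass fibration over $M\times\bP^1$. Here $M$ is a simply connected threefold with a pencil of abelian surfaces whose fiber class is divisible by six, although no fiber is multiple. Each singular fiber of $g$ is singular along an elliptic curve. It admits a homeomorphism to a smooth fiber which is a diffeomorphism away from that curve; see Remark \ref{rem:diffeo}.

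The local mechanism, a cusp twisted along an elliptic curve by an automorphism of order six, is that of \cite{CK,CKSW}. What is new is a way to globalize it with simply connected fibers and without blowing up, and the comparison of the fibers by surgery. Threefolds fibered in abelian surfaces with singular fibers of the kind we use appear in the work of Gross--Popescu \cite{GP} and Gross--Pavanelli \cite{GPav}. We construct ours from a hypergeometric local system and a Tate--Shafarevich twist. For the topology of such twists and its relation to the divisibility of the fiber class, see \cite{KollarTS,Bai}.
\end{remark}

Theorem \ref{thm:main} also gives a negative answer to \cite[Question 29]{CKSW}, which asks whether Kotschick's conjecture \cite[Question 15]{Kot} holds when the canonical class is nef.

\begin{corollary}\label{cor:Kotschick}
For every $n\geq5$ there is a smooth projective $n$-fold $X$ with semiample canonical class and $\pi_1(X)\cong\Z^2$ such that
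\begin{enumerate}[(i)]
\item every nonzero class in $H^1(X,\R)$ contains a closed one-form without zeros, while every holomorphic one-form on $X$ has a zero;
\item the universal cover of $X$ is homotopy equivalent to a closed manifold, while the Albanese morphism of $X$ is not smooth.
\end{enumerate}
\end{corollary}

\subsection*{Outline of the paper}
We work over $\C$ and write $\e(z)=e^{2\pi iz}$ and $\zeta=\e(1/6)$. As in \cite{CKSW}, the PL structure of a projective variety is given by a subanalytic triangulation, which is unique up to PL homeomorphism \cite[Corollary 4.3]{SY}.

In Section \ref{sec:local} we describe the passage from a singular fiber to a smooth one as a knot surgery. In Section \ref{sec:surgery} we give a homological condition under which such a surgery preserves the PL type. Section \ref{sec:pencils} constructs $M$. Theorems \ref{thm:main} and \ref{thm:sharp} are proved in Section \ref{sec:proof}, and Corollary \ref{cor:Kotschick} in Section \ref{sec:Kotschick}.

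\section{Twisted cusps}\label{sec:local}

\subsection{Homology and homotopy fiber bundles}

\begin{defn}\label{def:bundle}
A proper morphism $g\colon Y\to C$ is a \emph{$\Z$-homology fiber bundle} (resp.\ a \emph{homotopy fiber bundle}) if $C$ is covered by open sets $U$ such that $Y_t\hookrightarrow g^{-1}(U)$ is an integral homology equivalence (resp.\ a homotopy equivalence) for all $t\in U$.
\end{defn}

We use the following result as it stands.

\begin{proposition}[{\cite[Lemma 5 and Proposition 14]{CKSW}}]\label{prop:CKSW}
Let $g\colon Y\to C$ be a proper holomorphic map of connected complex manifolds with $\dim C=1$ and $\dim Y\geq4$. Suppose that $g$ is a $\Z$-homology fiber bundle with simply connected fibers. Then $g$ is a homotopy fiber bundle. Moreover, for every neighborhood $U$ of the critical values, $g$ is homotopic to a proper $C^\infty$-submersion that equals $g$ outside $g^{-1}(U)$.
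\end{proposition}

\subsection{The local model}
On $\C^4$ consider
\[
f(u,v,x,y)=uv+x^3-y^2,\qquad \gamma(u,v,x,y)=(u,v,\zeta^2x,\zeta^3y).
\]
For a $\gamma$-invariant subset $P\subset\C^4$, let
\[
P_\gamma\coloneqq(\R\times P)/\bigl((r,p)\sim(r+1,\gamma p)\bigr)
\]
be the mapping torus. If $Z$ is a closed connected real analytic manifold, then $f$ defines a function on $Z\times(\C^4)_\gamma$ with critical locus $Z\times\{0\}_\gamma=Z\times S^1$.

\begin{defn}
Let $g\colon Y\to\Delta$ be a projective morphism with connected fibers from a complex manifold to a disc, whose critical locus $T$ lies in $Y_0$. We say that $g$ has a \emph{twisted cusp along $T=Z\times S^1$} if there is a real analytic diffeomorphism between neighborhoods of $T\subset Y$ and of $Z\times S^1\subset Z\times(\C^4)_\gamma$ that carries $g$ to $f$.
\end{defn}

Parts of the next statement are contained in \cite[Theorem 6 and Example 13]{CKSW}. We need the description in (ii).

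\begin{proposition}\label{prop:local}
Suppose that $g$ has a twisted cusp along $T=Z\times S^1$. After shrinking $\Delta$, the following holds.
\begin{enumerate}[(i)]
\item The $C^\infty$-structure of $Y_0\setminus T$ extends to a $C^\infty$-structure on $Y_0$ which induces the PL structure of $Y_0$, and in which $T$ has a tubular neighborhood $Z\times S^1\times D^6$.
\item For $t\neq0$, the fiber $Y_t$ is obtained from $Y_0$ by replacing $Z\times S^1\times D^6$ with $Z\times W$. Here $W$ is a compact smooth $7$-manifold with $\partial W=S^1\times S^5$, and the projection $\partial W\to S^1$ extends to a map $W\to S^1$ inducing isomorphisms on $\pi_1$ and on integral homology.
\item $g$ is a $\Z$-homology fiber bundle, but not a $C^0$-fiber bundle, and $\pi_1(Y_t)\cong\pi_1(Y_0)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $D\subset\C^4$ be a small closed ball around $0$, and put
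\[
C=D\cap f^{-1}(0),\qquad K=\partial D\cap f^{-1}(0),\qquad \Phi=D\cap f^{-1}(t)
\]
for small $t\neq0$. The Milnor fiber $\Phi$ is homotopy equivalent to $S^3\vee S^3$. By the Thom--Sebastiani theorem, both $\gamma$ and the Milnor monodromy have characteristic polynomial $\lambda^2-\lambda+1$ on $H_3(\Phi,\Z)$. This polynomial has value $1$ at $\lambda=1$. Hence $K$ is a homotopy $5$-sphere \cite[Theorem 8.5]{Milnor}, so it is diffeomorphic to $S^5$ \cite{KM}. By approximation there is a real analytic diffeomorphism $\psi\colon S^5\to K$.

Let $\lambda\in[0,1]$ act on $\C^4$ by $\lambda\cdot(u,v,x,y)=(\lambda^3u,\lambda^3v,\lambda^2x,\lambda^3y)$. Then $\lambda w\mapsto\lambda\cdot\psi(w)$ is a subanalytic homeomorphism $D^6\to C$, and a real analytic diffeomorphism away from the origin. The flow
\[
\gamma_r(u,v,x,y)=\bigl(\e(r)u,\,v,\,\e(r/3)x,\,\e(r/2)y\bigr)
\]
preserves $C$, and $\gamma_1=\gamma$. It therefore identifies $C_\gamma$ with $S^1\times C$. We obtain a neighborhood $Z\times S^1\times D^6$ of $T$ in $Y_0$. It makes $Y_0$ a real analytic manifold whose charts are subanalytic for the original structure. A compact real analytic manifold has a $C^\infty$-triangulation that is subanalytic: embed it analytically in Euclidean space, and compose a secant approximation of a fine $C^\infty$-triangulation with the analytic normal projection. This is also a subanalytic triangulation of the variety $Y_0$, which proves (i).

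Let $N\subset Y$ correspond to $Z\times(D\cap f^{-1}(\Delta))_\gamma$. The proper submersion $\partial D\cap f^{-1}(\Delta)\to\Delta$ has a $\gamma$-equivariant trivialization. It induces a trivialization of $\partial N\to\Delta$, which extends over the closure of $Y\setminus N$ by Ehresmann's lemma. This gives the description in (ii), with $W=\Phi_\gamma$. As $\Phi$ is simply connected and $\gamma-1$ is invertible on $H_3(\Phi,\Z)$, the Wang sequence shows that $W\to S^1$ has the stated properties.

The set $D\cap f^{-1}(\Delta)$ is contractible. So $N$, $N\cap Y_0$ and $N\cap Y_t$ all map to $T$ by homology equivalences. By Mayer--Vietoris, the inclusion of each fiber into $Y$ is a homology equivalence. By van Kampen's theorem, $\pi_1(Y_0)$ and $\pi_1(Y_t)$ both equal the fundamental group of the common part of $Y_0$ and $Y_t$. Finally, a $C^0$-fiber bundle has no vanishing cycles, whereas at a point of $T$ the stalk of the nearby cycle complex contains $H^3(\Phi,\Z)\neq0$.
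\end{proof}

\section{Knot surgery and PL homeomorphisms}\label{sec:surgery}

The operation in Proposition \ref{prop:local}(ii) is a higher-dimensional analog of the knot surgery of Fintushel and Stern \cite{FS}. In this section we show that it does not change the PL type when $T$ bounds modulo $2$. We use two theorems of Sullivan; see \cite{Sullivan} and \cite[Chapters 2 and 4]{MM}.

\begin{enumerate}[(S1)]
\item A homotopy equivalence $F'\to F$ of closed simply connected PL-manifolds of dimension at least $5$ is homotopic to a PL homeomorphism if and only if its normal invariant in the abelian group $[F,G/PL]$ vanishes.
\item We have $\pi_6(G/PL)=\Z/2$ and $\pi_7(G/PL)=0$. The localization of $G/PL$ at $2$ is homotopy equivalent to a product $K(\Z/2,6)\times G'$ with $\pi_6(G')=0$.
\end{enumerate}

\begin{proposition}\label{prop:surgery}
Let $Z$ be a closed connected smooth manifold, and let $F$ be a closed simply connected smooth manifold containing $Z\times S^1\times D^6$ in codimension zero. Let $W$ be as in Proposition \ref{prop:local}(ii), and let $F'$ be obtained from $F$ by replacing $Z\times S^1\times D^6$ with $Z\times W$. If the class of $T=Z\times S^1\times\{0\}$ in $H_*(F,\F_2)$ is zero, then $F'$ is PL-homeomorphic to $F$.
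\end{proposition}

\begin{proof}
The map $W\to S^1$ and an extension $W\to D^6$ of the projection $\partial W\to S^5$ define a homology equivalence
\[
c_W\colon W\longrightarrow S^1\times D^6
\]
which is the identity on the boundary. Let $c\colon F'\to F$ be $\mathrm{id}_Z\times c_W$ on $Z\times W$ and the identity elsewhere. It is a homology equivalence by Mayer--Vietoris, and $F'$ is simply connected by van Kampen's theorem. Hence $c$ is a homotopy equivalence. By (S1), it suffices to show that its normal invariant $\eta$ vanishes.

\medskip
\noindent\textbf{Step 1.} \emph{$\eta$ is the pullback of an element of $\pi_6(G/PL)$ under the collapse map $h\colon F\to D^6/\partial D^6=S^6$ of the tubular neighborhood.}

The manifold $W$ is orientable and has the cohomology of a circle, so it is stably parallelizable. Since $\pi_5(SO)=\pi_6(SO)=0$, the restriction of a stable framing of $W$ to $S^1\times S^5$ extends over $S^1\times D^6$. This makes $c_W$ a degree one normal map relative to the boundary. Its normal invariant is a homotopy class of maps
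\[
(S^1\times D^6)/\partial\simeq S^6\vee S^7\longrightarrow G/PL.
\]
As $\pi_7(G/PL)=0$, it factors through the projection to $S^6$. Taking the product with $Z$ pulls the normal invariant back under the projection, and extending by the identity pulls it back under the collapse map. The resulting normal map has underlying map $c$. A homotopy equivalence carries a unique normal structure up to equivalence, so we have computed $\eta$.

\medskip
\noindent\textbf{Step 2.} \emph{$\eta=0$.}

By Step 1, $2\eta=0$, so we may localize at $2$. By (S2), every map $S^6\to(G/PL)_{(2)}$ factors up to homotopy through $K(\Z/2,6)$. Its composite with $h$ is therefore null-homotopic once $h^*$ kills the generator of $H^6(S^6,\F_2)$. The pullback of this generator is Poincar\'e dual to $[T]$, which is zero by assumption.
\end{proof}

\section{Pencils with divisible fiber class}\label{sec:pencils}

Let $B=\bP^1$, with coordinate $b$. The aim of this section is the following result.

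\begin{proposition}\label{prop:M}
Let $m\geq3$ and $1\leq\kappa\leq m-2$. There are a smooth, simply connected, projective $m$-fold $M$, a non-smooth morphism $\pi\colon M\to B$ with connected reduced fibers, and a line bundle $L$ on $M$ such that
\begin{enumerate}[(a)]
\item $L^{6}\cong\pi^*\cO_B(1)$;
\item $(K_M\otimes L)^6$ is globally generated, of Iitaka dimension $\kappa$.
\end{enumerate}
Moreover, the singular locus $T$ of each singular fiber is a connected manifold with the following properties. Here we regard $\pi$ as a function, using a local coordinate on $B$ centered at $\pi(T)$.
\begin{enumerate}[(a),resume]
\item At each point of $T$, $\pi$ is the product of two holomorphic coordinates. A neighborhood of $T$ is real analytically diffeomorphic to a neighborhood of $T\times\{0\}$ in $T\times\C^2_{u,v}$, in such a way that $\pi=uv$.
\item $T\cong Z\times S^1$ real analytically, and $L|_T$ is the pullback of the flat line bundle on $S^1$ with monodromy $\zeta$.
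\item The class of $T$ in $H_*(M,\F_2)$ is zero.
\end{enumerate}
\end{proposition}

The choice of local coordinate in (c) is immaterial, since a unit can be absorbed in $u$. Most of the work is in the case $m=3$.

\subsection{A hypergeometric family of abelian surfaces}
Let $\Lambda_0=\Z[\lambda]/(\lambda^4-\lambda^2+1)$, let $R$ be multiplication by $\lambda$, and put $\delta_i=\lambda^i$ for $i\in\Z$. Define $c_k$ by
\[
(c_0,\dots,c_5)=(0,1,3,2,3,1),\qquad c_{k+6}=-c_k.
\]
Then $c_{-k}=-c_k$ and $c_{k+4}=c_{k+2}-c_k$. So $\langle\delta_i,\delta_j\rangle\coloneqq c_{j-i}$ is a well-defined $R$-invariant alternating form on $\Lambda_0$. The vectors
\[
\alpha\coloneqq\tfrac16(3\delta_0-2\delta_1+\delta_3),\qquad \beta\coloneqq\delta_0-3\delta_1+\delta_2
\]
are orthogonal to $\delta_0$ and $\delta_1$, and $\langle\alpha,\beta\rangle=1$. Hence
\[
\Lambda\coloneqq\Lambda_0+\Z\alpha
\]
is unimodular with symplectic basis $\delta_0,\delta_1,\alpha,\beta$, and $\Lambda_0$ has basis $\delta_0,\delta_1,6\alpha,\beta$. Let $\Gamma\subset\mathrm{Sp}(\Lambda)$ be generated by the transvections
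\[
\tau_i(w)=w+\langle w,\delta_i\rangle\delta_i .
\]

\begin{lemma}\label{lem:lattice}
\begin{enumerate}[(i)]
\item Each $\delta_i$ is primitive in $\Lambda$. The group of $\Gamma$-coinvariants of $\Lambda$ is $\Lambda/\Lambda_0\cong\Z/6$. It is generated by $\alpha$, and each $\delta_i^\perp$ maps onto it.
\item The class of $\beta$ in $\Lambda/2\Lambda$ is $\Gamma$-invariant.
\item There is a $\Gamma$-invariant function $Q\colon\Lambda/2\Lambda\to\F_2$ with $Q(w+w')=Q(w)+Q(w')+\langle w,w'\rangle$ and $Q(\delta_i)=1$ for all $i$.
\item The only nonzero $\Gamma$-invariant alternating form on $\Lambda/2\Lambda$ is $\langle\ ,\ \rangle$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\langle\delta_i,\delta_{i+1}\rangle=1$, we have $(\tau_i-1)\Lambda=\Z\delta_i$ and $\Lambda=\delta_i^\perp+\Z\delta_{i+1}$. This gives (i). Item (ii) holds because $\langle\beta,\Lambda_0\rangle=6\Z$.

For (iii), let $Q$ be the quadratic refinement with value $1$ on the basis $\delta_0,\delta_1,\delta_2,\alpha$. Modulo $2\Lambda$ we have
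\[
\delta_3\equiv\delta_0,\qquad\delta_4\equiv\delta_0+\delta_2,\qquad\delta_5\equiv\delta_0+\delta_1,\qquad\delta_{i+6}\equiv\delta_i.
\]
As $c_1$ and $c_2$ are odd, $Q(\delta_i)=1$ for all $i$. This implies that $Q$ is invariant under $\tau_i$.

Let $\xi$ be an invariant alternating form, and put $\epsilon_i=\xi(\delta_i,\delta_{i+1})$. The identity $\xi(\tau_i\delta_{i+1},\tau_iw)=\xi(\delta_{i+1},w)$ gives $\xi(\delta_i,w)=\epsilon_i\langle\delta_i,w\rangle$ for all $w$. Taking $w=\delta_{i-1}$ shows that $\epsilon_i=\epsilon$ is independent of $i$. The radical of $\xi-\epsilon\langle\ ,\ \rangle$ thus contains the image of $\Lambda_0$, which is a hyperplane. An alternating form of rank at most one is zero, so (iv) follows.
\end{proof}

\begin{lemma}\label{lem:VHS}
There is a holomorphic family $J^\circ\to B^\circ\coloneqq B\setminus\{b^{12}=1\}$ of principally polarized abelian surfaces with first homology $(\Lambda,\pm\langle\ ,\ \rangle)$, whose monodromies around the twelve punctures are $\tau_0,\dots,\tau_{11}$.
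\end{lemma}

\begin{proof}
We recall the facts we need on hypergeometric local systems. Consider a local system of rank $h$ on $\bP^1\setminus\{0,1,\infty\}$ whose monodromy at $1$ is a pseudo-reflection. Suppose that its eigenvalues at $0$ are $\e(a_j)$ and those at $\infty$ are $\e(-b_k)$, where $a_1<\dots<a_h$ and $b_1<\dots<b_h$ are $2h$ distinct numbers in $(0,1)$. Then it is irreducible and determined by these data \cite[Proposition 3.3 and Theorem 3.5]{BH}. It underlies a polarizable complex variation of Hodge structure, unique up to shift, with Hodge numbers
\[
h^p=\#\{k\mid\rho(k)=p\},\qquad\rho(k)\coloneqq\#\{j\mid a_j<b_k\}-k.
\]
If both sequences are symmetric about $1/2$, the variation is real, of weight $\max\rho-\min\rho$. These are \cite[Theorems 1 and 2]{Fedorov}.

Apply this to the local system with fiber $\Lambda_0\otimes\Q$ and monodromies $R$, $\tau_0$, $(R\tau_0)^{-1}$ at $0,1,\infty$. The map $R\tau_0$ sends the basis $\delta_0,\delta_1,\delta_2,\delta_3$ to
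\[
\delta_1,\qquad\delta_2-\delta_1,\qquad\delta_3-3\delta_1,\qquad\delta_2-2\delta_1-\delta_0,
\]
so its characteristic polynomial is $(\lambda^2+\lambda+1)(\lambda^2+1)$. Hence
\[
(a_j)=\tfrac1{12}(1,5,7,11),\qquad(b_k)=\tfrac1{12}(3,4,8,9),\qquad(\rho(k))=(0,-1,0,-1).
\]
We obtain a polarizable variation of weight one. By irreducibility, the real structure and the invariant form are unique up to scalars, so one of $\pm\langle\ ,\ \rangle$ is a polarization.

Now pull back by $b\mapsto b^{12}$. Since $R^{12}=(R\tau_0)^{12}=1$, the local system extends across $0$ and $\infty$. So does the period map, because Siegel space is a bounded domain. The remaining local monodromies are $R^i\tau_0R^{-i}=\tau_i$. They preserve $\Lambda$, which we take as integral structure.
\end{proof}

\subsection{The singular fibers}\label{subsec:J}
We fill in $J^\circ$ by the standard rank one degenerations, cf.\ \cite[\S1]{MumfordSiegel}, and record the properties that we need.

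Near the $i$-th puncture, take the period matrix $\Omega=(\Omega_{jk})$ with respect to a symplectic basis whose first vector is $\delta_i$. The monodromy adds $\pm1$ to $\Omega_{11}$ and fixes the other entries. Since $\im\Omega>0$, the functions $\Omega_{22}$ and $q\coloneqq\e(\Omega_{11})$ extend over the puncture, $\im\Omega_{22}$ stays positive, and $q$ is a local coordinate. The inequality $(\im\Omega_{12})^2<\im\Omega_{11}\im\Omega_{22}$ shows that $\Omega_{12}$ extends too.

The fiber over $q\neq0$ is the quotient of $(\C^*)^2_{X_1,X_2}$ by the subgroup $\Z^2$ generated by
\[
\bigl(q,\e(\Omega_{12})\bigr)\qquad\text{and}\qquad\bigl(\e(\Omega_{12}),\e(\Omega_{22})\bigr).
\]
Let $P$ be the toric surface with charts $(u_k,v_k)=(q^{-k}X_1,q^{k+1}X_1^{-1})$, $k\in\Z$. Thus $q=u_kv_k$, and the zero locus of $q$ is an infinite chain of rational curves. Over a small disc $\Delta$, the group $\Z^2$ acts freely and properly on $P_\Delta\times\C^*$, and the quotient $J_\Delta$ is proper over $\Delta$. Gluing in these quotients gives a compact complex threefold $J\to B$ with a zero section.

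\begin{enumerate}[(J1)]
\item The $i$-th singular fiber is reduced and irreducible. Its normalization is a ruled surface $\bP(\cO\oplus\mathcal P)$, $\deg\mathcal P=0$, over the elliptic curve $E_i=\C^*/\e(\Omega_{22}(0))^{\Z}$. Its singular locus is the image of $\{u_0=v_0=0\}$, which is a copy of $E_i$. The image of $\pi_1(E_i)$ in $\pi_1(J_\Delta)=\Lambda/\Z\delta_i$ is $\delta_i^\perp/\Z\delta_i$.

\item Property (c) of Proposition \ref{prop:M} holds along $E_i$. Indeed, put $r=\log|X_2|/\log|\e(\Omega_{22})|$. The real analytic functions
\[
u=\e(-r\Omega_{12})u_0,\qquad v=\e(r\Omega_{12})v_0
\]
are invariant under the second generator of $\Z^2$, so they descend to a neighborhood of $E_i$. They cut out $E_i$ transversally, and $uv=q$. Together with a real analytic retraction onto $E_i$, they give the product structure. In particular, $E_i$ is homologous to a $2$-cycle in a smooth fiber.

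\item The canonical bundle of $J_\Delta$ is trivialized by $du_k\wedge dv_k\wedge d\log X_2$.

\item Let $\cA$ be the sheaf of holomorphic sections of the smooth locus of $J\to B$. It is a sheaf of groups, and it acts on $J$ by translations, by means of the torus action on $P\times\C^*$. With $j\colon B^\circ\hookrightarrow B$ and $\cV$ the bundle of Lie algebras, there is an exact sequence
\[
0\longrightarrow j_*\Lambda\longrightarrow\cV\xrightarrow{\ \exp\ }\cA\longrightarrow0 .
\]

\item There is a relatively ample divisor $\Theta\subset J$ which induces the principal polarization on the smooth fibers.
\end{enumerate}

To see (J5), recall that the symmetric theta divisors of a principally polarized abelian variety correspond to the quadratic refinements of the polarization modulo $2$. So Lemma \ref{lem:lattice}(iii) defines $\Theta$ over $B^\circ$. As $Q(\delta_i)=1$, its theta function near the $i$-th puncture is, up to a monomial factor,
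\[
\sum_{k\in\Z}q^{k(k+1)/2}X_1^k\,\vartheta_k(X_2,q).
\]
Here the $\vartheta_k$ are holomorphic on $\C^*\times\Delta$ and are locally bounded by $\exp(\mathrm{const}\cdot(k^2+1))$. For small $\Delta$, this series is meromorphic on $P_\Delta\times\C^*$. Hence the closure of $\Theta$ is a divisor on $J$. On the normalization of a singular fiber it is effective with self-intersection $2$. The cone of curves of that surface is spanned by the ruling and a section, both of square zero. So $\Theta$ is ample on it.

\subsection{The twist}
Let $U_0=B\setminus\{0\}\cong\C$, let $U_1\subset B^\circ$ be a small disc around $0$, and put $U_{01}=U_0\cap U_1$. Identify $\Lambda$ with the sections of the local system over $U_1$. For $\nu\in\cV(U_{01})$ consider
\[
\sigma\coloneqq\exp\Bigl(\frac{\log b}{2\pi i}\,\alpha+\nu\Bigr)\in\cA(U_{01}).
\]
It defines a class $[\sigma]\in H^1(B,\cA)$. By Poincar\'e duality and Lemma \ref{lem:lattice}(i),
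\[
H^2(B,j_*\Lambda)=H^2_c(B^\circ,\Lambda)\cong\Z/6.
\]
So $6[\sigma]$ comes from $H^1(B,\cV)$, by (J4). The latter is a complex vector space, and all its elements are represented in $\cV(U_{01})$. We may therefore choose $\nu$ so that $6[\sigma]=0$, that is,
\begin{equation}\label{eq:torsion}
6\sigma=\sigma_0-\sigma_1\qquad\text{with}\qquad\sigma_k\in\cA(U_k).
\end{equation}
Let $\pi\colon M\to B$ be obtained by gluing $J_{U_1}$ to $J_{U_0}$ along the translation $p\mapsto p+\sigma$.

\begin{lemma}\label{lem:threefold}
The threefold $M$ is projective and simply connected. There is a line bundle $L$ with $L^6\cong\pi^*\cO_B(1)$ whose restriction to $J_{U_0}$ is the flat bundle of a faithful character of $\pi_1(J_{U_0})=\Lambda/\Lambda_0$. Moreover, $K_M\cong\pi^*\cO_B(d)$ with $d\geq0$.
\end{lemma}

\begin{proof}
Write $\Theta_s$ for the translate of $\Theta$ by a section $s$. On $J_{U_k}$ take the relatively ample divisor $5\Theta+\Theta_{\sigma_k}$. The one for $k=0$ pulls back under the gluing map to $5\Theta_{-\sigma}+\Theta_{\sigma_0-\sigma}$. By \eqref{eq:torsion} and the theorem of the square, this is linearly equivalent to $5\Theta+\Theta_{\sigma_1}$ on each fiber over $U_{01}$. Since holomorphic line bundles on $U_{01}$ are trivial, the two line bundles glue. Hence $M$ is projective.

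Put $U^\circ=U_0\cap B^\circ$. The zero section gives $\pi_1(J_{U^\circ})=\Lambda\rtimes\pi_1(U^\circ)$. Adding the twelve irreducible singular fibers kills their meridians. These can be taken in the zero section, and they normally generate $\pi_1(U^\circ)$. So $\pi_1(J_{U_0})$ is the group of coinvariants $\Lambda/\Lambda_0$.

Let $M_0=\pi^{-1}(0)$, so that $M\setminus M_0=J_{U_0}$, and let $\ell$ be a small loop around $0\in B$. A meridian of $M_0$ is given by the lift of $\ell$ to the zero section of $J_{U_1}$. In $J_{U_0}$ this is the loop $\sigma\circ\ell$, whose class is the generator $\alpha$ of $\Lambda/\Lambda_0$. It follows that $M$ is simply connected. It also follows that the universal cover of $M\setminus M_0$ extends to a cyclic cover of $M$ of degree six, totally ramified along the smooth divisor $M_0$. This cover is defined by a line bundle $L$ with $L^6\cong\cO_M(M_0)$, which has the stated restriction to $J_{U_0}$.

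By (J3), $K_M\cong\pi^*\cO_B(d)\cong L^{6d}$ for some $d$. If $d<0$, then $K_M$ is not nef, and Mori's theorem \cite[Theorem 3.7]{KolMori} gives a curve $C$ with $-4\leq K_M\cdot C<0$. This is impossible, since $K_M\cdot C$ is divisible by $6$.
\end{proof}

The twist has a second effect, which will let us apply Proposition \ref{prop:surgery}.

\begin{lemma}\label{lem:mod2}
Every class $\xi\in H^2(M,\F_2)$ restricts to zero on the smooth fibers of $\pi$. Consequently $[E_i]=0$ in $H_2(M,\F_2)$.
\end{lemma}

\begin{proof}
Suppose not. The restriction of $\xi$ to a smooth fiber is a $\Gamma$-invariant alternating form on $\Lambda/2\Lambda$, so it equals $\langle\ ,\ \rangle$ by Lemma \ref{lem:lattice}(iv). Hence
\[
\xi'\coloneqq\xi-[\Theta]\in H^2(J_{U_0},\F_2)
\]
vanishes on the smooth fibers.

For a loop $\ell'$ in $U^\circ$ and a lattice vector $w$ that is invariant along $\ell'$, let $\ell'\times w$ be the torus in $J$ swept out by the circles $r\mapsto\exp(rw)$, $r\in\R/\Z$. By the Leray spectral sequence, $\xi'$ defines a class in $H^1(U^\circ,\mathrm{Hom}(\Lambda,\F_2))$. Evaluating it on the invariant vector $\beta$ of $\Lambda/2\Lambda$ gives a homomorphism $\phi\colon H_1(U^\circ,\Z)\to\F_2$ such that
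\[
\phi(\ell')=\xi'(\ell'\times w)\qquad\text{whenever }w\equiv\beta\bmod2\Lambda .
\]
If $\ell'$ is a small loop around the $i$-th puncture, take
\[
w=\beta-\langle\delta_i,\beta\rangle\delta_{i+1}\in\delta_i^\perp,
\]
which is congruent to $\beta$ modulo $2\Lambda$. By (J4), $w$ is a section of $\cV$ over the whole disc, so $\ell'\times w$ bounds a solid torus in $J_{U_0}$. These twelve loops generate $H_1(U^\circ,\Z)$. Thus $\phi=0$.

Now let $\ell$ be a small loop around $0$. Then $\xi'(\ell\times\beta)=0$. The torus $\ell\times\beta$ bounds in the untwisted threefold $J$, so $[\Theta]$ vanishes on it as well. Therefore $\xi(\ell\times\beta)=0$, where the torus is taken in the chart $J_{U_0}$ of $M$. In the chart $J_{U_1}$, the same torus is the translate of $\ell\times\beta$ by $-\sigma$. It represents $\pm\alpha\wedge\beta$ in $H_2(J_{U_1},\Z)=\bigwedge^2\Lambda$. So $\xi$ takes the value $\langle\alpha,\beta\rangle=1$ on it, a contradiction.

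The last assertion follows from (J2).
\end{proof}

\subsection{Proof of Proposition \ref{prop:M}}
We use the following form of \cite[Lemma 1.5]{Nori}.

\begin{lemma}\label{lem:Nori}
Let $p\colon V\to V'$ be a surjective morphism of smooth projective varieties with connected fibers, each containing a point at which $p$ is smooth. For a general fiber $F$, the sequence $\pi_1(F)\to\pi_1(V)\to\pi_1(V')\to1$ is exact.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:M}]
For $m=3$, take the threefold constructed above. Items (a) and (b) follow from Lemma \ref{lem:threefold}, item (c) is (J2), and item (e) is Lemma \ref{lem:mod2}. By (J1) and Lemma \ref{lem:lattice}(i), $L|_{E_i}$ is given by a character of order six. Any character of order six of a lattice takes the values $\zeta,1,\dots,1$ on a suitable basis. This gives (d). For the same reason, (d) holds with $T$ replaced by a smooth fiber over a point of $U_0$.

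We now raise the dimension by one. Let $S\to B$ be a Lefschetz pencil of plane curves of degree $k\in\{3,4\}$, with its base points blown up. Thus $S\subset\bP^2\times B$ is a simply connected surface, $S\to B$ has a section, and $K_{S/B}=\cO(k-3,1)|_S$. After an automorphism of $B$, we may assume that the critical values of $S\to B$ avoid $0$ and the critical values of $\pi$. Then
\[
M'\coloneqq M\times_BS
\]
is smooth, and we give it the pullback of $L$. The section of $S$ defines an embedding $M\hookrightarrow M'$. By Lemma \ref{lem:Nori}, applied to $M'\to S$, the group $\pi_1(M')$ is generated by the fundamental group of a smooth fiber of $\pi$. This fiber can be moved into the simply connected subvariety $M$. So $M'$ is simply connected.

The singular loci of the fibers of $M'\to B$ are of two kinds. The first is $T\times S_b$, with $T\subset M_b$ as before. It inherits (c) and (d) from $T$. Its dual cohomology class is the pullback of that of $T$, so (e) holds too. The second is $M_b\times\{p\}$, where $p$ is the node of $S_b$. Here (c) is the holomorphic Morse lemma, and (d) holds because $M_b$ is the product of a smooth fiber of the threefold with curves. This cycle is homologous to $M_b\subset M\subset M'$, whose class is divisible by $6$ by (a). This gives (e).

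Starting from the threefold, perform this step $m-3$ times, with $k=4$ in exactly $\kappa-1$ of the steps. Since $K_{M'}$ is the tensor product of the pullbacks of $K_M$ and $K_{S/B}$, the final $(K_M\otimes L)^6$ is the pullback of a very ample line bundle on $B\times(\bP^2)^{\kappa-1}$. The image of $M$ in this product has dimension $\kappa$, which proves (b).
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:sharp}}\label{sec:proof}

\subsection{The Weierstrass fibration}
Let $(M,\pi,L)$ be as in Proposition \ref{prop:M}, with $m=n-2$. Choose a morphism $\varphi\colon\bP^1\to B$ of degree $12$ that is unramified over the critical values of $\pi$. Then
\[
D\coloneqq\{(p,t)\mid\pi(p)=\varphi(t)\}\subset M\times\bP^1
\]
is a smooth divisor. By (a), it is the zero locus of a section $s$ of $N^6$, where $N\coloneqq L\boxtimes\cO_{\bP^1}(2)$. Define
\[
Y\coloneqq\{zy^2=x^3+sz^3\}\subset\bP(\cO\oplus N^2\oplus N^3),
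\]
where $x/z$ and $y/z$ take values in $N^2$ and $N^3$. Let $h\colon Y\to M\times\bP^1$ and $g\colon Y\to\bP^1$ be the projections. The fibers of $h$ are cuspidal cubics over $D$ and elliptic curves elsewhere.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The morphism $h$ is smooth away from the cusps $x=y=s=0$, and $Y$ is smooth at the cusps because $D$ is smooth. The canonical bundle formula for a Weierstrass fibration gives
\begin{equation}\label{eq:K}
K_Y\cong h^*(K_{M\times\bP^1}\otimes N)\cong h^*\bigl((K_M\otimes L)\boxtimes\cO_{\bP^1}\bigr).
\end{equation}
By (b), $|6K_Y|$ is base point free, and $K_{Y_t}=K_Y|_{Y_t}$ has Iitaka dimension $\kappa$ for every $t$.

\medskip
\noindent\textbf{Step 1.} \emph{The fiber $Y_{t_0}$ is singular if and only if $\varphi(t_0)$ is a critical value of $\pi$. In that case $Y_{t_0}$ is terminal, and $g$ has a twisted cusp along a copy of the singular locus $T$ of $M_{\varphi(t_0)}$.}

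Choose an affine coordinate on $B$ centered at $\varphi(t_0)$, and the corresponding frame of $\cO_B(1)$. Its sixth roots make $L$ a flat bundle near $M_{\varphi(t_0)}$. Near $t_0$, trivialize $\cO_{\bP^1}(2)$ by a sixth root of the pullback of this frame under $\varphi$. After scaling $s$, the chart $z=1$ of $Y$ is given by
\begin{equation}\label{eq:chart}
\varphi(t)=\pi(p)+x^3-y^2,
\end{equation}
where $x$ and $y$ are fiber coordinates on the flat bundles $L^2$ and $L^3$. So the singular points of $Y_{t_0}$ are those with $x=y=0$ and $d\pi(p)=0$. If there are any, then $\varphi$ is a local coordinate at $t_0$, and (c) and (d) turn \eqref{eq:chart} into the model of Section \ref{sec:local}. By the first part of (c), $Y_{t_0}$ is locally the product of a manifold with $\{uv+x^3-y^2=0\}\subset\C^4$. This is an isolated compound Du Val threefold singularity, hence terminal \cite[Corollary 5.38]{KolMori}.

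\medskip
\noindent\textbf{Step 2.} \emph{All fibers of $g$ are simply connected.}

Let $Y_t$ be a smooth fiber. By Lemma \ref{lem:Nori}, applied to $Y_t\to M$, the group $\pi_1(Y_t)$ is generated by the fundamental group of an elliptic fiber. Such a fiber can be taken in a neighborhood that retracts onto a cuspidal cubic, which is homeomorphic to $S^2$. Hence $\pi_1(Y_t)=1$. The singular fibers are then simply connected by Proposition \ref{prop:local}(iii).

\medskip
\noindent\textbf{Step 3.} \emph{The singular locus of a singular fiber $Y_{t_0}$ is zero in $H_*(Y_{t_0},\F_2)$.}

The cuspidal cubics over $T\subset M$ form a topological $S^2$-bundle, namely the fiberwise one-point compactification of $L|_T$, with coordinate $y/x$. The cusps form its zero section. By (d), $L|_T$ is topologically trivial, so the zero section is homotopic to the section at infinity. The latter is the restriction to $T$ of the section $[x:y:z]=[0:1:0]$ of $Y_{t_0}\to M$. The claim now follows from (e).

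\medskip
Item (v) follows from \eqref{eq:K} and Step 1. By Step 1 and Proposition \ref{prop:local}, $g$ is a $\Z$-homology fiber bundle whose fibers are PL-manifolds, and (iv) holds. Items (i) and (iii) follow from Step 2 and Proposition \ref{prop:CKSW}. Finally, by Steps 2 and 3, Proposition \ref{prop:surgery} applies to the surgery of Proposition \ref{prop:local}(ii). So each singular fiber is PL-homeomorphic to a nearby smooth fiber. As the smooth fibers are all diffeomorphic, (ii) follows.
\end{proof}

\begin{remark}\label{rem:diffeo}
Let $n=5$, and let $p$ be a singular point of a fiber $Y_{t_0}$. Give $Y_{t_0}$ the $C^\infty$-structure of Proposition \ref{prop:local}(i). The simply connected $8$-manifold $Y_{t_0}\setminus\{p\}$ has no cohomology above degree $6$, with any coefficients. Since $PL/O$ is $6$-connected, its PL structure has only one smoothing up to diffeomorphism \cite{HM}. It is therefore diffeomorphic to the complement of a point in a smooth fiber $Y_t$. Passing to one-point compactifications gives a homeomorphism $Y_{t_0}\to Y_t$ that restricts to a diffeomorphism on the smooth locus of the variety $Y_{t_0}$.
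\end{remark}

\subsection{Criteria for smoothness}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
(i) Suppose that the singular locus of a fiber $Y_t$ has a component $S$ of codimension two in $Y_t$. Take a subanalytic triangulation with the singular locus as a subcomplex, and a general point $p\in S$ in the interior of a top-dimensional simplex of $S$. The link of this simplex in the PL-manifold $Y_t$ is $S^3$. So $p$ has a basis of neighborhoods $U$ in $Y_t$ with $U\setminus S$ simply connected.

On the other hand, by Thom's isotopy lemma, the pair $(Y_t,S)$ is homeomorphic near $p$ to $S\times(V,p)$, where $V$ is a general transversal slice. This slice is a surface with an isolated hypersurface singularity, so it is normal. We have just seen that its link is simply connected, so $V$ is smooth by Mumford's theorem \cite{MumfordSurf}. Then $Y_t$ is smooth at $p$, a contradiction.

As $Y_t$ is normal of dimension at most three, its singular points are therefore isolated. The Euler characteristics of $Y_t$ and of a nearby fiber differ, up to sign, by the sum of the Milnor numbers \cite{Milnor}. Hence there are no singular points.

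(ii) Put $d=\dim Y-1$. The group $H_{2d}(Y_t,\Z)$ is free on the components of $Y_t$. It is generated by the specialization of the fundamental class of a nearby smooth fiber, which is the cycle of $Y_t$. So all fibers are irreducible and reduced.

For $\omega\in H^0(Y,\Omega^d_Y)$, the form $\omega\wedge dg$ defines by adjunction a section $\omega_t\in H^0(Y_t,K_{Y_t})$. It vanishes at the critical points of $g$, and it agrees with the restriction of $\omega$ on the smooth locus of $Y_t$. Since $\omega$ is closed, $\int_{Y_t}\omega\wedge\bar\omega$ is independent of $t$. Hence so is the kernel of $\omega\mapsto\omega_t$.

The local system $R^dg_*\Q$ on $\bP^1$ is trivial. By the global invariant cycle theorem \cite[Th\'eor\`eme 4.1.1]{Deligne}, the map $\omega\mapsto\omega_t$ is surjective for general $t$. The sheaves $R^ig_*K_Y$ are torsion free \cite[Theorem 2.1]{KollarHDI}, hence locally free, so $h^0(Y_t,K_{Y_t})$ is independent of $t$. Therefore $\omega\mapsto\omega_t$ is surjective for every $t$. It follows that every critical point of $g$ on $Y_t$ is a base point of $|K_{Y_t}|$, which proves (ii).

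(iii) The canonical bundle $K_Y$ is trivial on the general fiber, and all fibers are irreducible and reduced. So $K_Y$ is a pullback from $\bP^1$, and (ii) applies.
\end{proof}

For $n=5$, formula \eqref{eq:K} shows that $K_Y$ has order six on each critical elliptic curve. This cannot happen if $K_Y$ is relatively nef and big, because then all large multiples of $K_Y$ are relatively free \cite[Theorem 3.24]{KolMori}. Minimal examples of general type would thus need a different local geometry.

\begin{question}\label{q:open}
Is there a non-smooth homotopy fiber bundle $g\colon Y\to\bP^1$, with $Y$ smooth projective and with simply connected fibers, such that
\begin{enumerate}[(i)]
\item $\dim Y=4$ and all fibers have nef canonical class, or
\item all fibers have ample canonical class?
\end{enumerate}
\end{question}

\section{Kotschick's conjecture for minimal varieties}\label{sec:Kotschick}

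Kotschick's conjecture predicts that a compact K\"ahler manifold with a nowhere vanishing closed real one-form also has a nowhere vanishing holomorphic one-form. The counterexamples in \cite{CKSW} are blow-ups. We apply the base change used there to the morphism of Theorem \ref{thm:main}.

\begin{proof}[Proof of Corollary \ref{cor:Kotschick}]
Let $E\to\bP^1$ be a double cover branched at four regular values of $g$, and let
\[
f\colon X\coloneqq Y\times_{\bP^1}E\longrightarrow E
\]
be the projection. Then $X$ is smooth, and $K_X$ is the pullback of $K_Y\otimes g^*\cO_{\bP^1}(2)$, so it is semiample. The morphism $f$ is a $\Z$-homology fiber bundle with simply connected fibers, and it has critical points.

By Proposition \ref{prop:CKSW}, $f$ is homotopic to a $C^\infty$-fiber bundle $\tilde f\colon X\to E$ whose fiber $F$ is a smooth fiber of $g$. Hence $\pi_1(X)\cong\pi_1(E)$, and $f$ is the Albanese morphism. The universal cover of $X$ is an $F$-bundle over $\C$, which proves (ii).

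Every holomorphic one-form on $X$ is pulled back from $E$ by $f$, so it vanishes at the critical points of $f$. Every nonzero class in $H^1(X,\R)$ is represented by $\tilde f^*\theta$ for a nonzero translation-invariant real one-form $\theta$ on $E$. This form is closed, and it has no zeros because $\tilde f$ is a submersion.
\end{proof}

\end{document}
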